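\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\mathsf d}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}

\title[Cutoff and Tracy--Widom fluctuations for oriented KCMs]{Cutoff and Tracy--Widom fluctuations for oriented kinetically constrained spin models}
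\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fluctuations of the front along which equilibrium spreads in oriented kinetically constrained spin models. The basic example is the North-East model on $\Z^2$, where a spin may be resampled only while its south and west neighbours are empty. Start it with a fully occupied quadrant and equilibrium elsewhere. For every density below the critical one, we prove that the time needed to reach the site $(n,m)$, with $1\ll m\le n^\alpha$ and $\alpha<1/20$, has Tracy--Widom fluctuations of order $n^{1/2}m^{-1/6}$. The same law gives the cutoff profile of the corresponding rectangle, and the limit shape touches the axes parabolically. In every dimension we also prove the shape theorem with error $O(\sqrt t\log t)$, and cutoff with window $O(\sqrt{n\log n})$ for all the oriented models of Chleboun and Martinelli with bounded relaxation time.
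\end{abstract}

\maketitle

\section{Introduction}

In a kinetically constrained spin model (KCM) every vertex of a lattice carries a spin $0$ (empty) or $1$ (occupied) and tries, at rate one, to replace it with a fresh Bernoulli$(p)$ variable. The attempt succeeds only if certain nearby vertices are empty. The product Bernoulli measure $\pi$ is reversible, so all the difficulty of these models lies in their dynamics. They were introduced to describe the slowing down of glass-forming liquids; see \cite{RS} for the physics and \cite{HT} for the mathematics. Since the rates can vanish and the process is not attractive, few of the usual tools apply away from equilibrium.

We consider \emph{oriented} KCMs, represented by the North-East model, in which a vertex of $\Z^2$ needs both its south and its west neighbour to be empty. Its spectral gap is positive when $p$ is below the oriented percolation threshold $p_c$ \cite{CMRT}. Kordzakhia and Lalley \cite{KL} started this process with the first quadrant occupied and the rest of the plane in equilibrium. They conjectured that the set of vertices which have flipped by time $t$ has a limit shape. Motivated by that conjecture, Chleboun and Martinelli \cite{CM} introduced a class of oriented models in a $d$-dimensional box of side $n$, and showed that bounded relaxation time implies mixing time $O(n\log n)$.

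For translation invariant constraints the logarithm was removed by Hartarsky and F.~Toninelli \cite{HfT} when $p$ is small, and by Chleboun \cite{Ch} throughout the open ergodic regime. Very recently Lin and Smith \cite{LS} proved, for the two-dimensional North-East model, cutoff with window $O(n^{3/4}(\log n)^{1/4})$ and the shape conjecture without a rate. They also announce concentration on the scale $n^{1/2+\varepsilon}$ for small $p$.

These results leave open the nature of the fluctuations. In the one-dimensional East model the front has a speed \cite{Bl} and Gaussian fluctuations \cite{GLM}. A central limit theorem for the front is the last step of the programme described in \cite[Section 4]{HfT}, and is mentioned in \cite{Ch} as a goal for the North-East model. To our knowledge no limit law was known for the North-East front at any $p>0$.

Our main result, Theorem \ref{th:tw}, shows that near the axes the North-East front belongs to the Kardar--Parisi--Zhang class, for every $p<p_c$. Its fluctuations are subdiffusive and follow the Tracy--Widom law, which also describes the decay of the total variation distance. We also extend cutoff to the whole class of \cite{CM} (Theorem \ref{th:cutoff}) and the shape theorem to every dimension (Theorem \ref{th:shape}), in both cases with errors that are diffusive up to a logarithm. We do not determine the fluctuations in directions bounded away from the axes, where we expect them to be of order $n^{1/3}$.

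We start from the observation of \cite{LS}, based on the coupling of \cite{Ch}, that the front is a last passage percolation in the environment given by the stationary process. For independent weights, last passage times near an axis are approximated by a Brownian model \cite{GW} and have Tracy--Widom fluctuations \cite{BS,BM}, and the limit shape is asymptotically parabolic \cite{Ma}. Those proofs do not apply here. There are no fixed weights, because the time spent at a site depends on when the front arrives, and all rows are driven by one dependent environment.

Two ingredients replace independence. The first is that the stationary process in a box of side $n$ forgets its entire past in time $O(\log n)$, although its worst-case mixing time is of order $n$. The second is an exact supermartingale attached to each row, whose compensator is the push received from the row below. It allows us to couple the front with reflected Brownian motions without knowing the law of the configuration seen from the front.

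\section{Models and Results}

\subsection{Setting and notation}
Fix $p\in(0,1)$ and put $q=1-p$. We write $\N=\{0,1,\dots\}$, $|x|=\sum_i|x_i|$, and $e_1,\dots,e_d$ for the basis vectors. Vectors are ordered coordinatewise, and $[0,z]=\{x\in\N^d:x\le z\}$. Each active site $x$ has a \emph{constraining neighbourhood} $\cC_x$, and its constraint is
\[
c_x(\sigma)=\prod_{y\in\cC_x}(1-\sigma_y).
\]

\begin{definition}[constraints]
In a \emph{box model}, as defined in \cite{CM}, the active sites are those of $\Lambda_n=\{1,\dots,n\}^d$. The corner $(1,\dots,1)$ has $\cC_x=\emptyset$. For every other site, $\cC_x$ is an arbitrary nonempty subset of $\Lambda_n\cap(x-\{0,1\}^d)\setminus\{x\}$.

In the \emph{North-East model} all sites of $\Z^d$ are active and $\cC_x=\{x-e_1,\dots,x-e_d\}$.
\end{definition}

\subsection{Oriented KCMs and main results}
Attach to each active site a rate one Poisson clock, and to each ring a Bernoulli$(p)$ coin, all independent. A ring at $x$ is \emph{legal} if $c_x=1$ at that time, and then the spin at $x$ takes the value of the coin. The resulting process is reversible for the product Bernoulli$(p)$ measure $\pi$. Its generator is
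\[
\cL f=\sum_xc_x(\pi_xf-f),
\]
where $\pi_x$ averages over the spin at $x$. We write $P_t=e^{t\cL}$ and $\cD(f)=-\pi(f\cL f)$.

The \emph{spectral gap} is the infimum of $\cD(f)/\Var_\pi(f)$ over nonconstant $f$. For the North-East model on $\Z^d$ it is positive whenever $p<p_c$, the threshold of oriented site percolation on $\Z^d$. This is \cite[Theorem 6.15]{CMRT} for $d=2$, and follows from \cite[Corollary 1.8]{Ha} in general. Throughout, $\lambda>0$ is a lower bound for the gap. The positive constants $c,C$ depend only on $d,p,\lambda$ and may change from line to line.

\begin{definition}[distance from equilibrium]\label{def:dist}
Let $\Lambda=\Lambda_n$ for a box model, and $\Lambda=[0,z]$ for the North-East model. In the second case the initial spins outside $\N^d$ have law $\pi$. Let $\dist_\Lambda(t)$ be the total variation distance between the law of the spins in $\Lambda$ at time $t$ and their law under $\pi$, maximised over the initial spins in $\Lambda$. For a box model, the \emph{mixing time} is
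\[
T^{(n)}_{\rm mix}(\varepsilon)=\inf\{t:\dist_{\Lambda_n}(t)\le\varepsilon\}.
\]
\end{definition}

\begin{theorem}\label{th:cutoff}
Let $d\ge1$, and consider box models on $\Lambda_n$, $n\ge2$, with spectral gaps at least $\lambda>0$. There are times $t_n\in[n,Cn]$ such that, for every $\varepsilon\in(0,1)$,
\[
T^{(n)}_{\rm mix}(\varepsilon)=t_n+O_\varepsilon\big(\sqrt{n\log n}\big).
\]
\end{theorem}

For the next two results, start the North-East model as in \cite{KL}, with $\N^d$ occupied and the other spins distributed according to $\pi$. For $x\in\N^d$ let $T(x)$ be the time of the first legal ring at $x$. Let $R_t$ be the set of sites of $\N^d$ which have flipped by time $t$.

\begin{theorem}\label{th:shape}
Let $d\ge2$ and $p<p_c$. There is a continuous, concave, positively homogeneous function $g$ on $[0,\infty)^d$, with $|z|\le g(z)\le C|z|$, such that almost surely, for all large $t$,
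\[
\{x\in\N^d:g(x)\le t-C\sqrt t\log t\}\subset R_t\subset\{x\in\N^d:g(x)\le t+C\sqrt t\log t\}.
\]
\end{theorem}

We come to the main theorem. Let $F_2$ be the GUE Tracy--Widom distribution function.

\begin{theorem}\label{th:tw}
Let $d=2$ and $p<p_c$. There are constants $v,\gamma>0$, depending only on $p$, with the following property. Let $\alpha<1/20$, let $n,m\to\infty$ with $m\le n^\alpha$, and put
\[
t(y)=\frac nv+2\gamma\sqrt{nm}+y\,\gamma\,n^{1/2}m^{-1/6}.
\]
Then, for every $y\in\R$,
\[
\P\big(T(n,m)\le t(y)\big)\longrightarrow F_2(y),\qquad \dist_{[0,(n,m)]}\big(t(y)\big)\longrightarrow1-F_2(y).
\]
Moreover $g(1,\varepsilon)=1/v+(2\gamma+o(1))\sqrt\varepsilon$ as $\varepsilon\downarrow0$.
\end{theorem}

\begin{remark}
The last formula says that the boundary of the limit shape $\{g\le1\}$ is tangent to the axes, with parabolic contact. In particular the shape is not a polygon. The theorem comes from a coupling of whole trajectories, Proposition \ref{pr:bm}. A Tracy--Widom cutoff profile was found earlier for the asymmetric exclusion process \cite{BN}, by exact solvability.
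\end{remark}

\begin{remark}
For $d=1$, Theorem \ref{th:cutoff} concerns the East model, whose window has order $\sqrt n$ \cite{GLM}. So the exponent $1/2$ cannot be improved in this generality. The exponent $1/20$ in Theorem \ref{th:tw} is not meant to be optimal. That theorem uses the equilibrium exterior, under which all rows are equivalent, and we do not prove it for a frozen empty boundary.
\end{remark}

\section{Proof of Theorem \ref{th:cutoff}}\label{sec:cutoff}

We treat both settings of Definition \ref{def:dist} together. For the North-East model, $\Lambda=[0,z]$ and $n\ge2$ is any upper bound for the coordinates of $z$. We first reduce mixing to a last passage time $T$, and then prove that $T$ is concentrated.

Let $\sigma(t)$ be the stationary process, and let $\cF_t$ be generated by $\sigma(0)$ and by the clocks and coins up to time $t$. From now on legal rings are those of $\sigma$, unless stated otherwise.

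A \emph{path of length $\ell$} is a sequence $x_1,\dots,x_\ell$ with $x_i\in\cC_{x_{i+1}}$. To cross it from time $t$, we wait for a legal ring at $x_1$ after $t$, then for a later one at $x_2$, and so on. The total duration is its \emph{crossing time from $t$}. Note that the moment at which the crossing ends is a nondecreasing function of $t$.

The first part of the next lemma is \cite[Lemma 3.3]{Ch}. We give a proof which covers our settings.

\begin{lemma}\label{le:kill}
There is $\kappa=\kappa(d,p,\lambda)>0$ such that, for any sites $x_i$ and disjoint time intervals $I_i$,
\begin{equation}\label{eq:kill}
\P(\text{for every $i$, there is no legal ring at $x_i$ in $I_i$})\le e^{-\kappa\sum_i|I_i|}.
\end{equation}
The crossing time $\tau$ of a given path of length $\ell$ from a given time satisfies
\begin{equation}\label{eq:cross}
\P(\tau>u)\le C^\ell e^{-cu},\qquad \P(\tau\le u)\le u^\ell/\ell!\,.
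\end{equation}
\end{lemma}

\begin{proof}
The process killed at the first legal ring at $x$ has self-adjoint generator $\cL-c_x\pi_x$. The associated quadratic form is $Q(f)=\cD(f)+\|c_x\pi_xf\|_2^2$. We have $\|f-\pi(f)\|_2^2\le Q(f)/\lambda$ and
\[
\sqrt{\pi(c_x)}\,|\pi(f)|\le\|c_x\pi_xf\|_2+\|f-\pi(f)\|_2 .
\]
Since $\pi(c_x)\ge q^{2^d}$, this gives $Q(f)\ge\kappa\|f\|_2^2$. The killed semigroup at time $t$ therefore has norm at most $e^{-\kappa t}$ on $L^2(\pi)$, and \eqref{eq:kill} follows from the Markov property.

Choose $b$ with $e^{-\kappa b}=1/4$, and consider $k=\lfloor u/b\rfloor$ consecutive intervals of length $b$. Record how many sites have been crossed at the end of each. On $\{\tau>u\}$ there are at most $2^{k+\ell}$ possible records. Each prescribes at least $k-\ell$ intervals with no legal ring at a specified site. Hence $\P(\tau>u)\le2^{k+\ell}4^{\ell-k}$. The second bound in \eqref{eq:cross} holds because $\tau$ dominates a sum of $\ell$ independent mean one exponentials.
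\end{proof}

For $G\subset\Lambda$, let $F_t(G)$ be the largest crossing time from $t$ of a path in $\Lambda\setminus G$, with $F_t(\Lambda)=0$. There are at most $C^n$ paths in $\Lambda$, each of length at most $dn+1$. Thus
\begin{equation}\label{eq:apriori}
\P\big(F_t(\emptyset)>Cn+u\big)\le e^{-cu},\qquad u\ge0.
\end{equation}

Let $T(x)$ be the largest crossing time from $0$ of a path in $\Lambda$ ending at $x$. Equivalently, $T(x)$ is the first legal ring at $x$ after all the times $T(y)$, $y\in\cC_x\cap\Lambda$. Lemma \ref{le:tv} will show that this agrees with the notation of Section 2. Put
\[
T=\max_{x\in\Lambda}T(x),\qquad G_t=\{x\in\Lambda:T(x)\le t\}.
\]
If $x\notin G_t$, then $T(x)$ is the first legal ring at $x$ after $t$ and after all $T(y)$ with $y\in\cC_x\cap\Lambda\setminus G_t$. Consequently
\begin{equation}\label{eq:restart}
T=T\wedge t+F_t(G_t).
\end{equation}

For $s\ge1$ put $\ell=\lceil C_0s\rceil$ and $s'=C_1s$. Let $\cR(t,s)$ be the event that, starting from $t$, every path in $\Lambda$ of length $\ell$ has crossing time greater than $s$, and every path in $\Lambda$ of length at most $\ell$ has crossing time at most $s'$. Choosing first $C_0$ and then $C_1$ large, we get from \eqref{eq:cross}
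\begin{equation}\label{eq:regular}
\P(\cR(t,s))\ge1-n^Ce^{-s}.
\end{equation}

The following comparison extends \cite[Propositions 3.2 and 3.5]{LS}.

\begin{lemma}\label{le:tv}
Couple the process started with $\Lambda$ occupied to $\sigma$, using the same clocks and coins and, for the North-East model, the same initial spins outside $\N^d$. Then $T(x)$ is its first legal ring at $x$. Moreover
\[
\P(T>t+C\log n)-1/n\le \dist_\Lambda(t)\le\P(T>t).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be coupled to $\sigma$ in this way, with arbitrary initial spins in $\Lambda$. For the North-East model the two processes always agree outside $\N^d$, by orientation. Induction on $|x|$ shows that $\eta_x(t)=\sigma_x(t)$ for $t\ge T(x)$. Indeed, once the processes agree on $\cC_x$ they have the same legal rings at $x$. This gives the upper bound.

Suppose $\Lambda$ is initially occupied. By the same induction, some site of $\cC_x$ stays occupied in $\eta$ until the last of the times $T(y)$, $y\in\cC_x\cap\Lambda$. Hence $T(x)$ is the first legal ring of $\eta$ at $x$, and $\eta(t)$ is occupied on $\Lambda\setminus G_t$.

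Let $A$ be the set of configurations with an occupied path of length $\ell$ in $\Lambda$. If $\sigma(0)\in A$, choose such a path. Its last site can have a legal ring only when the clocks along the path have rung in order. With probability at least $1/2$ this takes longer than $\ell/10$. By \eqref{eq:kill}, therefore, $\pi(A)\le2|\Lambda|e^{-\kappa\ell/10}$.

On $\cR(t,s)\cap\{T>t+s'\}$, equation \eqref{eq:restart} shows that $\Lambda\setminus G_t$ contains a path of length $\ell$, so that $\eta(t)\in A$. Taking $s=C\log n$ gives the lower bound.
\end{proof}

A spin which has had a legal ring is in equilibrium, given the evolution of the sites below it. This is well known \cite{KL,CM}. We apply it to all sites at once.

\begin{lemma}[Decoupling]\label{le:dec}
Let $t\ge0$ and $1\le s\le N$. After adjoining one independent coin per site, one can define a configuration $\sigma'(t+s)$ of law $\pi$, independent of $\cF_t$ and of the clocks and coins after $t+s$, with the following property. Let $\sigma'$ evolve from time $t+s$ with the clocks and coins of $\sigma$. With probability at least $1-CN^de^{-cs}$, the processes $\sigma$ and $\sigma'$ have the same legal rings in $[-N,N]^d$ during $(t+s,t+s+N]$.
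\end{lemma}

\begin{proof}
Let $\sigma'_x(t+s)$ be the coin of the last legal ring at $x$ in $(t,t+s]$. If there is no such ring, use the additional coin.

Take a finite set of sites, and in it a site $x$ with maximal coordinate sum. Condition on $\cF_t$, on all clocks, and on all coins at sites other than $x$. By orientation, this determines the legal rings at $x$ and the values of $\sigma'(t+s)$ at the other sites of the set. Thus $\sigma'_x(t+s)$ is a specified coin which has not been revealed, and its conditional law is Bernoulli$(p)$. By induction on the set, $\sigma'(t+s)$ has law $\pi$ given $\cF_t$. It does not involve anything after time $t+s$.

By \eqref{eq:kill}, $\sigma'(t+s)$ and $\sigma(t+s)$ agree on $[-CN,CN]^d$ except with probability $CN^de^{-\kappa s}$. A disagreement outside this box can affect $[-N,N]^d$ only along a path whose clocks ring in order. For $C$ large, the probability that this happens within time $N$ is at most $CN^de^{-N}$.
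\end{proof}

Call a random variable $X$ \emph{logarithmic} if $\E e^{c|X|}\le n^C$. Equivalently, $\P(|X|>u)\le n^Ce^{-cu}$ for all $u\ge0$. The property is preserved by conditional expectations and by sums of boundedly many terms. It implies $\|X\|_r\le C(r+\log n)$. We shall use the inequality
\begin{equation}\label{eq:rio}
\Big\|\sum_kD_k\Big\|_r^2\le(r-1)\sum_k\|D_k\|_r^2,\qquad r\ge2,
\end{equation}
valid for all martingale differences $D_k$ \cite{Ri}.

\begin{proposition}\label{pr:conc}
We have $\Var(T)\le Cn\log n$ and $\P(|T-\E T|>C\sqrt n\log n)\le n^{-d-5}$.
\end{proposition}

\begin{proof}
As in \cite{LS}, we reveal the process in time. Let $u=\log n$, let $\cG_0$ be trivial, and put $\cG_k=\cF_{ku}$ for $k\ge1$. We claim that
\[
D_k=\E[T\mid\cG_{k+1}]-\E[T\mid\cG_k]
\]
is logarithmic, uniformly in $k$. Put $t=ku$. By \eqref{eq:restart}, we may replace $T$ by $F_t(G_t)$ in this formula.

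Fix $s\ge2u+2$, with $\ell$ and $s'$ as above. Let $G^+$ be the set of sites of $\Lambda$ at which no path of length $\ell+1$ in $\Lambda\setminus G_t$ ends. A path in $\Lambda\setminus G_t$ avoids $G^+$ after its first $\ell$ sites. Conversely, a path in $\Lambda\setminus G^+$ can be extended backwards by $\ell$ sites inside $\Lambda\setminus G_t$. Hence, on $\cR(t,s)$,
\begin{equation}\label{eq:sandwich}
F_{t+s}(G^+)\le F_t(G_t)\le s'+F_{t+s'}(G^+).
\end{equation}

Apply Lemma \ref{le:dec} at time $t+u$, with lag $s/2$ and $N=C(n+s)$. Write $F'$ for the quantities $F$ computed in $\sigma'$. By \eqref{eq:apriori} and \eqref{eq:regular}, outside an event $E$ of probability at most $n^Ce^{-cs}$, the inequalities \eqref{eq:sandwich} hold with $F'$ in the two outer terms.

The process $\sigma'$ is stationary and independent of $\cG_{k+1}$. Therefore $F'_{t+s}(G^+)$ and $F'_{t+s'}(G^+)$ have the same conditional mean $h$ given $\cG_{k+1}$. Being a function of $G_t$, this mean is $\cG_k$-measurable. Put
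\[
U=\1_E\big(F_t(\emptyset)+F'_{t+s}(\emptyset)+F'_{t+s'}(\emptyset)\big).
\]
For $i=k$ and $i=k+1$ we obtain
\[
h-\E[U\mid\cG_i]\le\E[F_t(G_t)\mid\cG_i]\le h+s'+\E[U\mid\cG_i].
\]
By \eqref{eq:apriori} and Cauchy--Schwarz, $\E U\le n^Ce^{-cs}$. Markov's inequality gives $\P(|D_k|>s'+1)\le 2\E U$, which proves the claim.

If $k_*=\lceil Cn/\log n\rceil$ with $C$ large, then $T-\E[T\mid\cG_{k_*}]$ is also logarithmic, by \eqref{eq:apriori}. Now \eqref{eq:rio} yields
\[
\|T-\E T\|_r\le C\sqrt{rn/\log n}\,(r+\log n).
\]
Take $r=2$ for the variance. For the tail bound take $r=(d+5)\log n$ and use Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cutoff}]
Put $t_n=\E T$. Some path joins $(1,\dots,1)$ to $(n,\dots,n)$, and its length is at least $n$, so $t_n\ge n$. By \eqref{eq:apriori}, $t_n\le Cn$. The theorem follows from Lemma \ref{le:tv}, Proposition \ref{pr:conc} and Chebyshev's inequality.
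\end{proof}

\section{Proof of Theorem \ref{th:shape}}

For the North-East model, $T(z)$ is the largest crossing time of a path from $0$ to $z$. It is the variable $T$ of Section \ref{sec:cutoff} for $\Lambda=[0,z]$. Put
\[
\mu(z)=\E T(z),\qquad \delta(n)=\sqrt{n+2}\,\log(n+2).
\]
Then $|z|\le\mu(z)\le C(|z|+1)$. In view of Proposition \ref{pr:conc}, the main task is to approximate $\mu$ by a homogeneous function. We use a version of Alexander's convex hull method \cite{Al}.

\begin{lemma}\label{le:add}
Let $z\in\N^d$.
\begin{enumerate}
\item[(i)] For every $x\in[0,z]$, we have $\mu(z)\ge\mu(x)+\mu(z-x)-C\delta(|z|)$.
\item[(ii)] For every integer $0\le k\le|z|$, some $x\in[0,z]$ with $|x|=k$ satisfies $\mu(z)\le\mu(x)+\mu(z-x)+C\delta(|z|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_t(x,z)$ be the largest crossing time from $t$ of a path from $x$ to $z$. For deterministic $t$ it has the law of $T(z-x)$. Apply Proposition \ref{pr:conc} with $n=|z|+2$. With positive probability, any $3(|z|+1)^d$ given variables of the form $T(x)$ or $T_t(x,z)$ are all at distance less than $w=C\delta(|z|)$ from their means.

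For (i), take $t=(\mu(x)-w)_+$. When $T(x)>t$ we have $T(z)\ge t+T_t(x,z)$.

For (ii), take $t_x=\mu(x)+w$. When $T(x)\le t_x$ for all $x\in[0,z]$ with $|x|=k$, we have $T(z)\le\max_x\{t_x+T_{t_x}(x,z)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}]
For $n$ a power of two and $z\in[0,\infty)^d$, set
\begin{equation}\label{eq:lp}
g_n(z)=\max\Big\{\sum_y\theta_y\mu(y):\ \theta_y\ge0,\ \sum_y\theta_yy=z\Big\},
\end{equation}
where $y$ ranges over the points of $\N^d$ with $|y|=n$. Note that $\sum_y\theta_y=|z|/n$. The function $g_n$ is continuous, homogeneous and superadditive, and $|z|\le g_n(z)\le C|z|$.

By Lemma \ref{le:add}(ii), $g_{2n}(z)\le g_n(z)+C|z|\delta(n)/n$. These errors are summable. Hence $g_n$ converges to a homogeneous superadditive function $g$, and
\begin{equation}\label{eq:gn}
g(z)\le g_n(z)+C|z|\delta(n)/n.
\end{equation}
We claim that
\begin{equation}\label{eq:rate}
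|\mu(z)-g(z)|\le C\delta(|z|),\qquad z\in\N^d.
\end{equation}

If $|z|=n$ is a power of two, iterating Lemma \ref{le:add}(i) gives
\[
g_{2^kn}(z)\ge2^{-k}\mu(2^kz)\ge\mu(z)-C\delta(n).
\]
Thus $\mu(z)\le g(z)+C\delta(n)$. For general $z\ne0$, apply Lemma \ref{le:add}(ii) with $k$ the largest power of two not exceeding $|z|$. By superadditivity of $g$,
\[
(\mu-g)(z)\le(\mu-g)(z-x)+C\delta(|z|),\qquad |z-x|<|z|/2 .
\]
Iterating, we get $\mu(z)\le g(z)+C\delta(|z|)$ for all $z$.

For the other direction let $|z|\ge d$, and choose a power of two with $|z|/(2d)<n\le|z|/d$. The linear programme \eqref{eq:lp} has an optimal solution with at most $d$ nonzero coefficients. Their sum lies in $[d,2d)$, so $\theta_y\ge1$ for some $y$. Subtract $1$ from this coefficient. The remaining combination represents $z-y\in\N^d$. By the bound just proved and superadditivity, its value is at most $g(z-y)+C\delta(|z|)$. Together with \eqref{eq:gn} this gives
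\[
g(z)\le\mu(y)+g(z-y)+C\delta(|z|).
\]
Lemma \ref{le:add}(i) now yields
\[
(g-\mu)(z)\le(g-\mu)(z-y)+C\delta(|z|),\qquad |z-y|\le\big(1-\tfrac1{2d}\big)|z|.
\]
Iteration completes the proof of \eqref{eq:rate}.

By \eqref{eq:rate} and superadditivity, $g_n(z)\le g(z)+C|z|\delta(n)/n$. So $g_n\to g$ uniformly on compact sets, and $g$ is continuous. It is concave because it is homogeneous and superadditive.

Proposition \ref{pr:conc}, \eqref{eq:rate} and the Borel--Cantelli lemma show that almost surely
\begin{equation}\label{eq:as}
|T(x)-g(x)|\le C\delta(|x|)\quad\text{for all but finitely many $x$.}
\end{equation}
It remains to pass from legal rings to flips. The coins at $x$ are independent of the legal rings at $x$. By \eqref{eq:kill}, an interval of length $k^2$ therefore contains a legal ring at $x$ with coin $0$, except with probability $ke^{-\kappa k}+p^k$. Take $k=\lceil\log^2|x|\rceil$ and use a union bound over the intervals starting at integer times up to $|x|^2$. Almost surely, all but finitely many $x$ flip within time $C\log^4|x|$ of $T(x)$. Thus \eqref{eq:as} also holds for the first flip time, which proves the theorem.
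\end{proof}

\section{Proof of Theorem \ref{th:tw}}

Now $d=2$. For $j\ge0$, we regard
\[
X_j(t)=\min\{i\in\N:T(i,j)>t\}
\]
as the position of a particle in row $j$. All particles start at $0$, and $X_0\ge X_1\ge\cdots$. At a legal ring at $(X_j,j)$, particle $j$ moves one step to the right, unless $j\ge1$ and $X_j=X_{j-1}$. In that case it is \emph{blocked}.

Given independent standard Brownian motions $B_0,B_1,\dots$, define a system of reflected Brownian motions by
\begin{equation}\label{eq:beta}
\beta_0=B_0,\qquad \beta_j(t)=\min_{0\le u\le t}\{\beta_{j-1}(u)+B_j(t)-B_j(u)\}.
\end{equation}
Below $N$ is a large integer, and $x\lesssim y$ means $x\le(\log N)^Cy$.

\begin{proposition}\label{pr:bm}
There are $v,\varsigma>0$ such that, for $1\le m\le N$, the particles and the Brownian motions can be coupled so that
\[
\E\max_{j\le m}\sup_{t\le N}\big|X_j(t)-vt-\varsigma\beta_j(t)\big|\lesssim m^{3/2}N^{5/12}.
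\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:tw}, given Proposition \ref{pr:bm}]
Let $\zeta_k$ be the largest eigenvalue of a $k\times k$ GUE matrix with entries of variance one. By \cite{Ba,GTW}, $-\beta_m(t)$ has the law of $\sqrt t\,\zeta_{m+1}$. By \cite{TW}, the distribution function of $m^{1/6}(\zeta_{m+1}-2\sqrt m)$ converges to the continuous function $F_2$.

Put $\gamma=\varsigma v^{-3/2}$, $t=t(y)$ and $N=\lceil2n/v\rceil$. The event $\{T(n,m)\le t\}$ equals $\{X_m(t)>n\}$, and
\[
vt-n=\varsigma\sqrt{n/v}\,\big(2\sqrt m+ym^{-1/6}\big)=\varsigma\sqrt t\,\big(2\sqrt m+ym^{-1/6}\big)+O(m).
\]
Since $\alpha<1/20$, the term $O(m)$ and the error in Proposition \ref{pr:bm} are both $o(n^{1/2}m^{-1/6})$. This proves the first limit. The second follows from Lemma \ref{le:tv}.

By the first limit, Proposition \ref{pr:conc} and \eqref{eq:rate},
\[
g(n,m)=n/v+2\gamma\sqrt{nm}+O(\sqrt n\log n).
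\]
Given a small $\varepsilon$, take $m=\lfloor\varepsilon^{-1/25}\rfloor$ and $n=\lfloor m/\varepsilon\rfloor$. The function $g$ is nondecreasing, being nonnegative and superadditive. So $(m/\varepsilon)g(1,\varepsilon)$ lies between $g(n,m)$ and $g(n+1,m)$, and the expansion of $g(1,\varepsilon)$ follows.
\end{proof}

The proof of Proposition \ref{pr:bm} has four steps. We first study a particle which is never blocked. We then write the interacting particles as reflected martingales. Next we show that they are rarely close to each other. Finally we couple the martingales with independent random walks.

\subsection{A free particle}
Let $\Phi^j_{t,u}(i)$ be the position at time $u$ of a particle in row $j$ which starts from $i$ at time $t$ and moves at every legal ring at its current site. Two such particles in one row coalesce when they meet, so $\Phi^j_{t,u}$ is nondecreasing. For the same reason,
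\begin{equation}\label{eq:dom}
X_j(u)\le\Phi^j_{t,u}(X_j(t)),
\end{equation}
with equality if particle $j$ is not blocked in $(t,u]$. Given the past, the number of jumps of any particle in a time interval of length $u$ is dominated by a Poisson$(u)$ variable.

Put $W_u=\Phi^0_{0,u}(0)=X_0(u)$ and $a(u)=\E W_u$. For a configuration $\omega$, define
\[
\chi_u(\omega)=\E_\omega W_u-a(u),
\]
where $\E_\omega$ refers to the process started from $\omega$. Then $\pi(\chi_u)=0$ and $|\chi_u|\le u$. Let $\chi_u^{i,j}$ be the translate of $\chi_u$ to the site $(i,j)$. It depends only on the rows up to $j$, and
\begin{equation}\label{eq:chi}
\E\big[\Phi^j_{t,t+u}(i)\mid\cF_t\big]=i+a(u)+\chi^{i,j}_u(\sigma(t)).
\end{equation}

\begin{lemma}\label{le:chi}
For all $t,u\ge0$, we have $\pi(e^{c|\chi_u|})\le C$ and
\begin{equation}\label{eq:a}
|a(t+u)-a(u)-vt|\le C\log(2+t),
\end{equation}
where $v>0$ is a constant.
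\end{lemma}

\begin{proof}
Let $r\ge1$ be an integer and $k=3r$. Write $\chi^i=\chi_u^{i,0}$. We have $W_{r+u}\ge\Phi^0_{r,r+u}(0)$ and $\E_\omega W_{r+u}\le\E_\omega W_u+r$. Hence
\[
\chi_u\ge P_r\chi_u-r.
\]
In the other direction, $W_u\le W_{r+u}\le\Phi^0_{r,r+u}(W_r\vee k)$. So \eqref{eq:chi} gives
\[
\chi_u(\omega)\le4r+P_r\chi^k(\omega)+\sum_{i>k}\E_\omega\big[|\chi^i-\chi^k|(\sigma(r))\,\1_{\{W_r=i\}}\big].
\]
For $i>k$ we have $\P_\omega(W_r=i)\le(e/3)^i$. By Cauchy--Schwarz and stationarity, the $i$-th term of the sum has $L^2(\pi)$ norm at most $2(e/3)^{i/2}\|\chi_u\|_2$. Using the spectral gap for the terms containing $P_r$, we get
\[
\big\|(|\chi_u|-4r)_+\big\|_2\le Ce^{-cr}\|\chi_u\|_2 .
\]
Taking $r$ to be a large constant shows that $\|\chi_u\|_2\le C$. The same inequality for general $r$ then gives an exponential tail, uniformly in $u$.

Let $X$ be any nonnegative integer variable dominated by Poisson$(t)$, possibly dependent on $\sigma(t)$. A union bound over its values up to $3t+w$ gives
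\begin{equation}\label{eq:chiX}
\P\big(|\chi_u^{X,j}(\sigma(t))|>w\big)\le C(1+t)e^{-cw}.
\end{equation}
With $X=W_t$, equations \eqref{eq:chi} and \eqref{eq:chiX} yield
\[
|a(t+u)-a(t)-a(u)|\le C\log(2+t).
\]
Iterating, and using that $a$ is nondecreasing, we see that every limit point of $a(u)/u$ lies within $C\log(2+t)/t$ of $a(t)/t$. So $a(u)/u$ has a limit $v$, and \eqref{eq:a} follows. The first bound in \eqref{eq:cross} shows that $v>0$.
\end{proof}

\subsection{Reflected martingales}
Fix $0\le m\le N$ and consider the particles $0,\dots,m$. Times are now integers in $[0,N]$, and
\[
s=\lceil\log^2N\rceil .
\]
A quantity is \emph{negligible} if it decays faster than every power of $N$, uniformly in the other parameters. We denote such quantities by $\epsilon_N$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability. Every moment of every variable below is bounded by a power of $N$, so such complements make negligible contributions to expectations. The word logarithmic now refers to $n=N$.

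Consider the position that particle $j$ would have at time $N$ if it were released at time $t$, and its conditional mean:
\[
Z_j(t)=\Phi^j_{t,N}(X_j(t)),\qquad Y_j(t)=\E[Z_j(t)\mid\cF_t].
\]
By \eqref{eq:dom}, $Z_j$ is nonincreasing, and it changes only when particle $j$ is blocked. Thus $Y_j$ is a supermartingale. Write its Doob decomposition as
\[
V_j(t):=Y_j(t)-Y_j(0)=M_j(t)-A_j(t).
\]
Here $M_j$ is a martingale, $A_j$ is nondecreasing, both start at $0$, and $A_0=0$. By \eqref{eq:chi},
\begin{equation}\label{eq:Y}
Y_j(t)=X_j(t)+a(N-t)+\chi_{N-t}^{X_j(t),j}(\sigma(t)).
\end{equation}

The last term is logarithmic, by \eqref{eq:chiX}. Therefore the one-step increments of $Y_j$ and of $M_j$ are logarithmic. Using \eqref{eq:a}, and \eqref{eq:rio} with $r=s$, we find that w.o.p., for all $j$ and all $t,u$,
\begin{equation}\label{eq:basic}
|V_j(t)-X_j(t)+vt|\le s,\qquad |M_j(u)-M_j(t)|\lesssim\sqrt{|u-t|}.
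\end{equation}
In particular, $|W_t-a(t)|\lesssim\sqrt t$ w.o.p.

For $j\ge1$ let $H_j=X_{j-1}-X_j$ be the gap in front of particle $j$. If $H_j(t)>s$, the particle must jump more than $s$ times in order to be blocked in $(t,t+1]$. By the Poisson domination and Cauchy--Schwarz,
\begin{equation}\label{eq:push}
A_j(t+1)-A_j(t)=\E[Z_j(t)-Z_j(t+1)\mid\cF_t]\le\epsilon_N\quad\text{on }\{H_j(t)>s\}.
\end{equation}

\begin{lemma}\label{le:refl}
W.o.p., for all $1\le j\le m$ and $t\le N$,
\[
\Big|V_j(t)-\min_{0\le u\le t}\{V_{j-1}(u)+M_j(t)-M_j(u)\}\Big|\le5s .
\]
Consequently, w.o.p., $|V_j(t)|+A_j(t)\lesssim(j+1)\sqrt N$.
\end{lemma}

\begin{proof}
We may assume that \eqref{eq:basic} holds and that no particle makes more than $s$ jumps in a unit time step. Then $|V_{j-1}-V_j-H_j|\le2s$. Since $A_j$ is nondecreasing and $H_j\ge0$, for every $u\le t$,
\[
V_j(t)\le V_j(u)+M_j(t)-M_j(u)\le V_{j-1}(u)+2s+M_j(t)-M_j(u).
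\]

Now let $u\le t$ be the last time with $H_j(u)\le2s$. It exists because $H_j(0)=0$. If $u<t$, then $H_j>s$ at all the times $u,\dots,t$. So $A_j(t)-A_j(u)\le1$ by \eqref{eq:push}, and
\[
V_j(t)\ge V_{j-1}(u)-4s+M_j(t)-M_j(u)-1 .
\]
The last assertion follows from \eqref{eq:basic} by induction on $j$.
\end{proof}

\subsection{Particles are rarely close}
We must exclude that the martingales are degenerate, or that neighbouring particles move together. To do so we stop a clock for a time of order $\log\log N$, which costs only a power of $\log N$ in probability.

\begin{lemma}\label{le:stop}
There is an integer $1\le K\le C\log\log N$ with the following property. Let $s\le t\le N-K$ and $E\in\cF_{t-s}$. Let $S$ be the event that the clock at $(X_j(t),j)$ does not ring in $(t,t+K]$. Then
\[
\E\big[(V_j(t)-V_j(t+K))\1_E\1_S\big]\ge e^{-K}(\P(E)-\epsilon_N).
\]
\end{lemma}

\begin{proof}
The event $S$ has conditional probability $e^{-K}$ given $\cF_t$, and on $S$ the particle does not move. Let $\widetilde P^{\,i}$ be the semigroup of the process with the clock at $(i,j)$ switched off. It preserves $\pi$. By \eqref{eq:Y} and \eqref{eq:a},
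\begin{equation}\label{eq:stop}
\E[V_j(t)-V_j(t+K)\mid\cF_t,S]\ge vK-C\log(2+K)-\psi^{X_j(t)}(\sigma(t)),
\end{equation}
where
\[
\psi^i=|\chi^{i,j}_{N-t}|+\widetilde P^{\,i}_K|\chi^{i,j}_{N-t-K}|\le2N .
\]

Lemma \ref{le:chi} and Jensen's inequality give $\pi(e^{c\psi^i})\le C$. Hence $\Psi^i=\max_{i\le i'\le i+3s}\psi^{i'}$ satisfies $\pi(\Psi^i)\le C\log s$. For $E_i=E\cap\{X_j(t-s)=i\}$, the spectral gap gives
\[
\E\big[\1_{E_i}\Psi^i(\sigma(t))\big]\le\P(E_i)\,\pi(\Psi^i)+2Ne^{-\lambda s}.
\]
W.o.p.\ $X_j(t-s)\le3N$ and $X_j(t)\le X_j(t-s)+3s$. Summing over $i\le3N$, we obtain
\[
\E\big[\1_E\,\psi^{X_j(t)}(\sigma(t))\big]\le C\,\P(E)\log s+\epsilon_N .
\]
Insert this in \eqref{eq:stop}, and choose $K$ with $vK-C\log(2+K)-C\log s\ge1$.
\end{proof}

\begin{lemma}\label{le:occ}
We have $\Var(W_N)\ge N(\log N)^{-C}$. Moreover, for $1\le j\le m$ and $\ell\ge N^{1/4}$,
\[
\sum_{t\le N}\P(H_j(t)\le\ell)\lesssim\ell m\sqrt N .
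\]
\end{lemma}

\begin{proof}
Write $\Delta_tf=f(t+K)-f(t)$. Lemma \ref{le:stop}, with $j=0$ and $E$ the sure event, gives $\E|\Delta_tM_0|\ge e^{-K}/2$. Since $W_N=a(N)+M_0(N)$ and $e^K\lesssim1$, orthogonality of martingale increments proves the first assertion.

For the second, put $D=V_{j-1}-V_j$ and $E_t=\{H_j(t-s)\le\ell\}$. Given $\cF_t$, the variable $V_{j-1}(t+K)$ depends only on clocks and coins in the rows below $j$. It is therefore conditionally independent of $S$, and
\[
\E[\Delta_tV_{j-1}\,\1_{E_t}\1_S]\ge-e^{-K}\,\E\Delta_tA_{j-1}.
\]
Adding this to the inequality of Lemma \ref{le:stop} gives
\[
\P(E_t)\le\E\Delta_tA_{j-1}+e^K\,\E[|\Delta_tD|\1_{E_t}]+\epsilon_N .
\]
Since $e^K|x|\le(1+e^{2K}x^2)/2$, it follows that
\begin{equation}\label{eq:occ}
\P(E_t)\le2\,\E\Delta_tA_{j-1}+e^{2K}\,\E[(\Delta_tD)^2\1_{E_t}]+\epsilon_N .
\end{equation}

The function $\varphi(x)=\sqrt{x^2+\ell^2}$ is convex, with $|\varphi'|\le1$ everywhere and $\varphi''\ge c/\ell$ on $[-2\ell,2\ell]$. Outside an event of negligible probability, $E_t$ implies that $D(t)$ and $D(t+K)$ lie in this interval. Taylor's formula and the Doob decomposition now give
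\begin{align*}
\frac c\ell\,\E[(\Delta_tD)^2\1_{E_t}]&\le\E\Delta_t\varphi(D)-\E[\varphi'(D(t))\Delta_tD]+\epsilon_N\\
&\le\E\Delta_t\varphi(D)+\E\Delta_tA_{j-1}+\E\Delta_tA_j+\epsilon_N .
\end{align*}
Sum over $s\le t\le N-K$. The right side telescopes along each residue class modulo $K$. As $0\le\varphi(D)-\ell\le|D|$, its sum is $\lesssim m\sqrt N$ by Lemma \ref{le:refl}. Substitution in \eqref{eq:occ} proves the bound for all but the last $K+s$ times, and these contribute at most $K+s$.
\end{proof}

\subsection{Coupling with independent walks}

\begin{lemma}\label{le:block}
Let $L$ be an integer with $N^{1/4}\le L\le2N^{1/2}$. On an extension of the probability space there are independent variables $\xi_{j,k}$, each with the law of $W_{L-s}-a(L-s)$, such that for every $j\le m$,
\[
\E\max_{k\le N/L}\Big|M_j(kL)-\sum_{i<k}\xi_{j,i}\Big|^2\lesssim NL^{-1/2}+Lm\sqrt N .
\]
\end{lemma}

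\begin{proof}
Block $k$ is the time interval $[kL,(k+1)L]$. Each block will use its own supply of auxiliary variables, independent of everything else. Let $\cG_k$ be generated by $\cF_{kL}$ and the auxiliary variables of the earlier blocks. Then $(M_j(kL))_k$ is a martingale for $(\cG_k)$.

Fix a block, and write $t=kL$ and $x_j=X_j(t)$. Lemma \ref{le:dec} provides a stationary process $\sigma'$, starting at time $t+s$ and independent of $\cG_k$. W.o.p.\ it has the same legal rings as $\sigma$ in $[-CN,CN]^2$ for the rest of the block.

Let $C_2$ be a large constant. Call particle $j$ \emph{isolated} if $|x_j-x_{j'}|>2C_2L$ for every other $j'\le m$. For each $j$ we construct a stationary process $\sigma^j$ on $[t+s,t+L]$. If $j$ is isolated, use the initial spins, clocks and coins of $\sigma'$ in the columns within distance $C_2L$ of $x_j$, and fresh independent ones elsewhere. If $j$ is not isolated, use fresh ones everywhere. The strips are disjoint and $\cG_k$-measurable. Given $\cG_k$, the processes $\sigma^j$ are therefore independent and stationary.

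Let $\phi_j$ be the free flow in row $j$ of $\sigma^j$, from time $t+s$ to time $t+L$, and set
\[
\xi_{j,k}=\phi_j(x_j)-x_j-a(L-s).
\]
By translation invariance, the $\xi_{j,k}$ are independent and have the required law. Moreover
\[
\Theta_{j,k}=M_j(t+L)-M_j(t)-\xi_{j,k}
\]
is a martingale difference for $(\cG_k)$. By Doob's inequality it suffices to bound $\sum_k\E\Theta_{j,k}^2$.

Suppose first that $j$ is isolated. W.o.p.\ the particle moves at most $3s$ steps by time $t+s$, and at most $3L$ steps in the block. It is then never blocked, and the increment of $A_j$ is negligible by \eqref{eq:push}. By finite speed of propagation, as in Lemma \ref{le:dec}, w.o.p.\ $\sigma^j$ and $\sigma$ have the same legal rings during $(t+s,t+L]$ at the sites $(i,j)$ with $x_j\le i\le x_j+4L$. Monotonicity of the flow then gives, w.o.p.,
\[
\phi_j(x_j)\le X_j(t+L)\le\phi_j(x_j+3s).
\]
By \eqref{eq:basic} and \eqref{eq:a}, w.o.p.
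\[
|\Theta_{j,k}|\le\Gamma+Cs,\qquad\text{where }\Gamma=\phi_j(x_j+3s)-\phi_j(x_j)\ge0 .
\]
The two displacements in $\Gamma$ both have the law of $W_{L-s}$. Hence $\E\Gamma=3s$, and $\Gamma\lesssim\sqrt L$ w.o.p. It follows that $\E\Gamma^2\lesssim\sqrt L$. The total contribution of the blocks in which $j$ is isolated is $\lesssim NL^{-1/2}$.

Suppose now that $j$ is not isolated, which requires $m\ge1$. By \eqref{eq:basic}, $\Theta_{j,k}^2\lesssim L$ w.o.p. Also, w.o.p., one of the gaps adjacent to $j$ stays below $(2C_2+3)L$ throughout the block. By Lemma \ref{le:occ}, the expected total length of such blocks is $\lesssim Lm\sqrt N$, and so is their contribution.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bm}]
We first identify $\varsigma$. For integers $t\ge2$ put $b(t)=\sqrt{\Var(W_t)/t}$. By \eqref{eq:basic} and Lemma \ref{le:occ},
\begin{equation}\label{eq:b}
(\log t)^{-C}\le b(t)\le(\log t)^C\qquad\text{for large $t$.}
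\end{equation}
For $N^{1/4}\le t\le N^{1/2}$, apply Lemma \ref{le:block} with $m=0$ and $L=t+s$. The last, incomplete block contributes $\lesssim\sqrt L$ to the $L^2$ norm of $M_0(N)=W_N-a(N)$. Comparing $L^2$ norms, we get
\[
|b(N)-b(t)|\lesssim L^{-1/4}+\sqrt{L/N}+s/L\lesssim t^{-1/4}.
\]
Taking $N=t^4$ shows that $|b(t')-b(t)|\le t^{-1/4}(\log t)^C$ for all $t'\in[t,t^2]$. Hence $b(t)$ converges to a limit $\varsigma$, and
\begin{equation}\label{eq:sigma}
|b(t)-\varsigma|\le t^{-1/4}(\log t)^C .
\end{equation}
Together with \eqref{eq:b}, this forces $\varsigma>0$.

Now take $L=\lceil N^{1/3}\rceil$ in Lemma \ref{le:block}. Sakhanenko's theorem \cite{Sa} states that independent centred variables $\xi_k$ can be coupled with independent centred Gaussians $\xi'_k$ of the same variances so that
\[
\E\max_k\Big|\sum_{i\le k}(\xi_i-\xi'_i)\Big|^4\le C\sum_k\E\xi_k^4 .
\]
We apply it independently in each row. Since $\E\xi_{j,k}^4\lesssim L^2$, the resulting error is $\lesssim(NL)^{1/4}$ in $L^4$.

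By \eqref{eq:sigma}, changing the variance of the Gaussians to $\varsigma^2L$ costs $\lesssim\sqrt NL^{-1/4}$. Interpolating inside the blocks costs $\lesssim\sqrt L$. Extend $M_j$ and $V_j$ to real times as step functions. We have obtained independent Brownian motions with
\[
\E\sup_{t\le N}|M_j(t)-\varsigma B_j(t)|\lesssim m^{1/2}N^{5/12},\qquad j\le m .
\]

Finally, compare Lemma \ref{le:refl} with \eqref{eq:beta}. W.o.p., for $1\le j\le m$,
\[
\sup_{t\le N}|V_j-\varsigma\beta_j|\le\sup_{t\le N}|V_{j-1}-\varsigma\beta_{j-1}|+2\sup_{t\le N}|M_j-\varsigma B_j|+5s ,
\]
while $V_0-\varsigma\beta_0=M_0-\varsigma B_0$. Summing over $j$, and using the first bound in \eqref{eq:basic} together with the monotonicity of $X_j$ in time, we obtain the proposition.
\end{proof}

\end{document}
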